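# Static and related critical spaces with radially harmonic curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Shin classified the four-manifolds with harmonic curvature that carry a nonconstant solution of $\nabla df=f(\mathrm{Ric}-\frac R{n-1}g)+x\,\mathrm{Ric}+y(R)g$. We determine the local structure in every dimension $n\ge3$, assuming only that the Cotton tensor vanishes when $\nabla f$ is inserted in its first slot. If the equation is not the vacuum static equation for $f+x$, the metric is locally a warped product over an interval with Einstein fibre. In the static case one further family occurs, and we list its non-harmonic members in dimension four. For complete metrics with $R\ge0$ the radial condition always implies harmonic curvature. Neither completeness nor the sign condition can be dropped.

## 1. Introduction

Let $(M^n,g)$, $n\ge3$, be connected with constant scalar curvature $R$, and put $\rho=R/(n-1)$. With $u=f+x$ and $\kappa=y(R)+x\rho$, the equation of Kim and Shin [KS] becomes

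$$\nabla^2u=u(\mathrm{Ric}-\rho g)+\kappa g. \tag{E}$$

It includes the vacuum static equation ($\kappa=0$), the $V$-static and Miao–Tam equations, and the critical point equation. Regard $S=\mathrm{Ric}-\rho I$ as an endomorphism. The Cotton tensor is
$$C(Y,Z)=(\nabla_YS)Z-(\nabla_ZS)Y,$$
and the curvature is harmonic exactly when $C=0$.

### Previous results

Kobayashi [Ko] and Lafontaine [La] treated conformally flat static spaces. The best results I know under the hypothesis $C=0$ are these.

- Kim and Shin [KS] classified the solutions of (E) for $n=4$.
- Kim [K1] classified them for all $n$, assuming that there are at most three Ricci eigenvalues.
- Li [Li] and Kim [K2] classified them for all $n$ when $\kappa=0$.
- For $\kappa\neq0$, Yun, Chang and Hwang [YCH] treated closed critical point metrics, and Baltazar, Batista and Bezerra [BBB] treated compact Miao–Tam metrics.

### New results

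We allow all $n$ and all $\kappa$, with no assumption on eigenvalues or compactness. We also replace $C=0$ by the weaker condition

$$C(\nabla u,\cdot)=0. \tag{RC}$$

Under (RC) the Ricci tensor need not be a Codazzi tensor. The integrability and umbilicity of its eigendistributions, on which the earlier local classifications rest, are therefore unavailable.

**Definition.** A *$(\mu,\rho)$-pair* on a manifold $\Sigma$ is a splitting $T\Sigma=V_1\oplus V_2$ into nonzero integrable subbundles, with metrics $g_i$ on $V_i$, such that the leaves of both are minimal for $g_1+g_2$ and
$$\mathrm{Ric}(\tau g_1+g_2)=\mu g_1+\rho g_2\qquad\text{for all constants }\tau>0.$$
The pair is *trivial* if $V_1$ and $V_2$ are parallel. In that case $\Sigma$ is locally a product of Einstein manifolds with Einstein constants $\mu$ and $\rho$.

**Theorem 1.** Let $u$ be a nonconstant solution of (E) satisfying (RC). Then $M^*=\{u\ne0,\ \nabla u\ne0\}$ is open and dense. Near each of its points one of the following holds, with a positive function $h(s)$ and a constant $\mu$ satisfying
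$$2hh''+(d-1)h'^2+\rho h^2=\mu. \tag{1.1}$$

**(A)** $d=n-1$ and $g=ds^2+h^2g_1$, where $\mathrm{Ric}(g_1)=\mu g_1$. The function $u=u(s)$ satisfies
$$h'u'-h''u=\kappa h,\qquad u''=\kappa-(\rho+d\,h''/h)\,u. \tag{1.2}$$

**(B)** $\kappa=0$ and $g=ds^2+h^2g_1+g_2$, where $(g_1,g_2)$ is a $(\mu,\rho)$-pair and $d=\operatorname{rank}V_1$. Moreover $u=ch'$ for a constant $c\neq0$.

Conversely, all such data satisfy (E) and (RC). Type (A) has harmonic curvature. Type (B), with $u$ nonconstant, has harmonic curvature if and only if the pair is trivial.

In particular, when $C=0$ the classification of [KS] extends to every dimension, and the eigenvalue hypothesis of [K1] is unnecessary.

**Theorem 2.** Under the hypotheses of Theorem 1, the curvature is harmonic in each of the following cases:

1. $\kappa\neq0$;
2. $g$ is complete and $R\ge0$.

For every $n\ge4$ there are solutions of (E) and (RC) with $\kappa=0$ and $C\ne0$. Some are complete with $R<0$, and some are incomplete with $R=0$.

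The result is new even in dimension four, where it is fully explicit.

**Theorem 3.** Let $n=4$, with the hypotheses of Theorem 1. Near each point of $M^*$, either the curvature is harmonic, so that the list of [KS] applies, or, up to homothety, $u$ is a constant multiple of $\sqrt P$ and $g$ is one of
$$\frac{dt^2}{P}+dx^2+t^2\left(e^{2x}dy_1^2+e^{-2x}dy_2^2\right),\qquad P=\tfrac23t^2+\frac ct,$$
$$\frac{dt^2}{P}+t^2dx^2+e^{2x}dy_1^2+e^{-2x}dy_2^2,\qquad P=c-2\log t.$$

The first family consists of the spatial slices of the Sol black holes of Cadeau and Woolgar [CW]. No novelty is claimed for the examples themselves, only for their characterization.

**Corollary 4.** Under the hypotheses of Theorem 1, let $g$ be complete and $\kappa\ne0$. Then the universal cover is a space form or a warped product $\mathbb R\times_hN$. In the latter case $N$ is complete and Einstein, and $h(s)$, $u(s)$ satisfy (1.1) and (1.2) on $\mathbb R$.

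By Theorem 2(1), the rigidity theorems of [YCH] and [BBB] also remain true with (RC) in place of harmonic curvature.

### Method

The reduction to a Riccati equation in §2 follows [KS, Li, K2]. The use of partial fractions in the variable $\int u\,ds$ appears in [K2]. The new step is to allow arbitrary eigendistributions. Their non-integrability contributes poles of a restricted form to the Ricci eigenvalues of the level sets of $u$, and we compare these poles with those the differential equations permit.

## 2. The level sets

### 2.1. A Riccati equation

The trace of (E) is $\Delta u=n\kappa-\rho u$. If $u$ equals a constant $c$ on an open set, then $(\Delta+\rho)(u-c)=0$ on $M$, and unique continuation gives $u\equiv c$. Hence $M^*$ is dense.

We use $R(Y,Z)=[\nabla_Y,\nabla_Z]-\nabla_{[Y,Z]}$. Differentiating (E) gives
$$R(Y,Z)\nabla u=du(Y)SZ-du(Z)SY+u\,C(Y,Z). \tag{2.1}$$
Work near a point of $M^*$, and put $\nu=\nabla u/|\nabla u|$. By (2.1), condition (RC) is equivalent to
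$$R(\nu,Y)\nu=SY\qquad(Y\perp\nu). \tag{2.2}$$
So $S$ preserves $\nu^\perp$, and (E) shows that $|\nabla u|$ is locally constant on level sets. Locally, therefore, $g=ds^2+g_s$ on $I\times\Sigma$, with $\nu=\partial_s$ and $u=u(s)$. We shrink $I$ around the given value $s_0$ when needed.

Let $A=\nabla\nu|_{T\Sigma}$, $H=\operatorname{tr}A$, $v=u'/u$ and $z=\kappa/u$. On $T\Sigma$, equation (E) reads $S=vA-z$, and (2.2) reads $A'+A^2=S$. Hence
$$A'=-A^2+vA-z,\qquad u''+Hu'=n\kappa-\rho u. \tag{2.3}$$

The second equation shows that $H$ depends only on $s$. The first gives
$$\operatorname{tr}A^{k+1}=-\tfrac1k(\operatorname{tr}A^k)'+v\operatorname{tr}A^k-z\operatorname{tr}A^{k-1}.$$
By induction all these traces, and hence the eigenvalues of $A$, depend only on $s$.

Let $V_1,\dots,V_r$ be the eigenbundles of $A(s_0)$, with ranks $m_1,\dots,m_r$. By uniqueness for (2.3), $A(s)$ acts on the same bundles by distinct scalars $a_i(s)$. Therefore
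$$g_s=\sum_ih_i(s)^2g_i,\qquad a_i=h_i'/h_i,$$
where $g_i$ is a metric on $V_i$ independent of $s$. The $h_i$ are pairwise non-proportional solutions of
$$h''=vh'-zh. \tag{2.4}$$
The functions $u,a_i,h_i$ are analytic in $s$, since they solve an analytic system of ordinary differential equations.

The Codazzi equation gives $\operatorname{div}_{g_s}A=0$. The Gauss equation shows that the Ricci endomorphism of $g_s$ is $2S+\rho+HA-A^2$. It acts on $V_i$ by the scalar
$$\lambda_i=\rho-2z+a_i(2v+H-a_i). \tag{2.5}$$

### 2.2. A projective parameter

The Wronskian of two solutions of (2.4) is a constant multiple of $u$. Choose solutions $\phi,\psi$ with $\phi(s_0)\neq0$ and $\phi\psi'-\psi\phi'=u$. Put $t=\psi/\phi$, so that $t'=u/\phi^2$. A dot denotes $d/dt$.

Multiply the $h_i$ by nonzero constants, and rescale the $g_i$ accordingly, so that $h_i=\phi\,\ell_i(t)$ with $\ell_i=t-t_i$ or $\ell_i=1$. The $t_i$ are real and distinct, and at most one $\ell_i$ is constant. Put
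$$x_i=\dot\ell_i/\ell_i,\qquad X=\sum_im_ix_i,\qquad \Lambda_i=\phi^2\lambda_i.$$

Let $\{e_\alpha\}$ be a local frame on $\Sigma$ that is orthonormal for $\sum g_i$ and adapted to the $V_i$. Write $\alpha\in i$ if $e_\alpha\in V_i$, and $[e_\alpha,e_\beta]=\sum_\gamma c_{\alpha\beta\gamma}e_\gamma$. Define
$$T^k_{ij}=\sum_{\alpha\in i,\ \beta\in j,\ \gamma\in k}c_{\alpha\beta\gamma}^2\quad\text{if }k\notin\{i,j\},\qquad T^k_{ij}=0\quad\text{otherwise}.$$

**Lemma 5.** Each $V_i$ has zero mean curvature in $\Sigma$. There are functions $K_i$ on $\Sigma$ such that
$$m_i\lambda_i=\frac{K_i}{h_i^2}+\frac14\sum_{j,k}T^i_{jk}\frac{h_i^2}{h_j^2h_k^2}-\frac12\sum_{j,k}T^k_{ij}\frac{h_k^2}{h_i^2h_j^2}. \tag{2.6}$$

*Proof.* For $\alpha\in k$, the equation $(\operatorname{div}A)(e_\alpha)=0$ reads
$$\sum_{i\ne k}(a_i-a_k)\sum_{\beta\in i}c_{\alpha\beta\beta}=0.$$
Here $a_i-a_k$ is a nonzero constant multiple of $t'/(\ell_i\ell_k)$, and the functions $1/\ell_i$ are linearly independent. Thus
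$$\sum_{\beta\in i}c_{\alpha\beta\beta}=0\qquad(\alpha\notin i), \tag{2.7}$$
which is the first assertion.

Write $h_\alpha=h_i$ for $\alpha\in i$. The $g_s$-orthonormal frame $E_\alpha=e_\alpha/h_\alpha$ has structure functions $b_{\alpha\beta\gamma}=c_{\alpha\beta\gamma}h_\gamma/(h_\alpha h_\beta)$. Koszul's formula gives, for any orthonormal frame,
$$\begin{aligned}\mathrm{Ric}(E_\alpha,E_\alpha)={}&\sum_\beta(E_\beta b_{\beta\alpha\alpha}+E_\alpha b_{\alpha\beta\beta})-\sum_{\beta,\gamma}\left(b_{\gamma\alpha\alpha}b_{\gamma\beta\beta}+\tfrac12b_{\alpha\beta\gamma}b_{\alpha\gamma\beta}\right)\\&+\sum_{\beta,\gamma}\left(\tfrac14b_{\beta\gamma\alpha}^2-\tfrac12b_{\alpha\beta\gamma}^2\right).\end{aligned}$$
Sum over $\alpha\in i$. By (2.7), the first line becomes $h_i^{-2}$ times a function on $\Sigma$. In the second line, consider the terms in which the third index of $b$ lies in the same block as one of the first two. Those proportional to $h_j^{-2}$ with $j\ne i$ cancel, and the others are proportional to $h_i^{-2}$. The remaining terms are the two sums in (2.6). ∎

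Fix a point of $\Sigma$, so that $K_i$ and $T^k_{ij}\ge0$ are constants. Then $m_i\Lambda_i$ is the right side of (2.6) with every $h$ replaced by the corresponding $\ell$. In particular, **each $\Lambda_i$ is a rational function of $t$**.

Let $\ell_i=t-t_i$ and $j\neq i$. Up to a function regular at $t_i$,
$$m_j\Lambda_j\equiv\frac{T^j_{ii}\ell_j^2}{4\ell_i^4}+\frac{\Psi_j}{\ell_i^2},\qquad \Psi_j=\frac12\sum_{k\ne i}(B_{jk}-B_{kj}),\qquad B_{jk}=T^j_{ik}\frac{\ell_j^2}{\ell_k^2}. \tag{2.8}$$
Since $\sum_{j\ne i}\Psi_j=0$, we obtain two restrictions.

- **(P1)** For $j\neq i$, a pole of $\Lambda_j$ at $t_i$ has order $4$ or order at most $2$.
- **(P2)** If no $\Lambda_j$ with $j\ne i$ has a pole of order $4$ at $t_i$, then all $T^j_{ii}$ vanish and $\sum_{j\ne i}m_j\Lambda_j$ is regular at $t_i$.

## 3. The case $\kappa=0$

When $\kappa=0$ we take $\phi=1$, so that $t'=u$ and $h_i=\ell_i$.

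**Proposition 6.** If $\kappa=0$, at most one $h_i$ is nonconstant.

*Proof.* Put $P=u^2$. Equations (2.3) and (2.5) become
$$\ddot P+X\dot P=-2\rho,\qquad \Lambda_i=\rho+x_i\left(\dot P+P(X-x_i)\right). \tag{3.1}$$
Suppose that $\ell_1$ and $\ell_2$ are nonconstant. Then
$$(\Lambda_1-\rho)/x_1-(\Lambda_2-\rho)/x_2=P(x_2-x_1),$$
so $P$ is rational. Renumber and translate $t$ so that $t_1=0$ and all other $t_j$ are positive. Then
$$X=\frac{m_1}t+X_0+O(t),\qquad X_0=\sum_{j\ne1}m_jx_j(0)<0.$$

Let $W=\prod\ell_i^{m_i}$. By (3.1),
$$\dot P=\frac cW-\frac{2\rho}W\int_0^tW$$
for a constant $c$. The second term is $O(t)$. The function $1/W$ is a nonzero multiple of $t^{-m_1}\prod_{t_j>0}(1-t/t_j)^{-m_j}$, and every Taylor coefficient of this product is positive. So $1/W$ has a nonzero residue at $0$. The derivative of a rational function has no residues, and therefore $c=0$. In particular $P$ is regular at $0$.

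For $j\ne1$, it follows that $\Lambda_j$ has at most a simple pole at $0$, with residue $m_1P(0)x_j(0)$. By (P2), all $T^j_{11}$ vanish and $P(0)X_0=0$. Thus $P(0)=0$, and these $\Lambda_j$ are regular at $0$.

Now (2.8), with $i=1$, gives $\dot\Psi_j(0)=0$. Since $\dot B_{jk}=2B_{jk}(x_j-x_k)$, at $t=0$ we have
$$0=\sum_{j\ne1}x_j\dot\Psi_j=\sum_{j,k\ne1}B_{jk}(x_j-x_k)^2.$$
The numbers $x_j(0)$ are distinct, so all $T^j_{1k}$ vanish. By (2.6),
$$m_1\Lambda_1=K_1t^{-2}+O(t^2). \tag{3.2}$$

Write $P=p_2t^2+p_3t^3+\cdots$. The first equation of (3.1) gives $(m_1+1)p_2=-\rho$ and $3(m_1+2)p_3=-2X_0p_2$. The second then gives
$$\Lambda_1=\tfrac13X_0p_2\,t+O(t^2).$$
Comparison with (3.2) yields $p_2=0$, hence $\rho=0$. Then $\dot P\equiv0$ and $P\equiv P(0)=0$, a contradiction. ∎

## 4. The case $\kappa\ne0$ with at least three principal curvatures

**Proposition 7.** If $\kappa\ne0$, then $r\le2$.

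*Proof.* Suppose $r\ge3$. Choose $\phi$ proportional to none of the $h_i$, so that $\ell_i=t-t_i$ for all $i$. Put
$$P=\frac{u^2}{\phi^2},\qquad w=\frac{\dot\phi}\phi,\qquad q=\frac{\dot u}u=w+\frac{\dot P}{2P},\qquad Q=w^2-\dot w.$$
Then $t'=P/u$, $a_i=t'(w+x_i)$ and $v=t'q$. Equation (2.4) for $\phi$, the second equation of (2.3), and (2.5) become, respectively,
$$\kappa u=P^2Q, \tag{4.1}$$
$$\dot q+2q^2+\left((n-3)w+X\right)q=(n-\rho u/\kappa)\,Q, \tag{4.2}$$
$$\Lambda_i=\rho u^2/P-2PQ+P(w+x_i)\left(2q+(n-2)w+X-x_i\right). \tag{4.3}$$

The right side of (4.3) is a quadratic polynomial in $x_i$ whose coefficients do not depend on $i$. Its two leading coefficients are $-P$ and $\dot P+P((n-1)w+X)$. Interpolation at three of the $x_i$ shows that $P$ and $w$ are rational functions of $t$ with real coefficients. By (4.1), so is $u$. We now regard (4.1)–(4.3) as identities of rational functions on $\mathbb C$.

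**Step 1: orders at a point.** Fix $t_0\in\mathbb C$. Let $l$ and $p$ be the orders of $u$ and $P$ at $t_0$, negative at poles. Let $m$ be the residue of $X$ there, so that $0\le m\le n-3$. The function $w$ has at most a simple pole, with residue $\omega=l-p/2$.

Both $Q$ and the left side of (4.2) have at most double poles. Their coefficients of $(t-t_0)^{-2}$ are, respectively,
$$\omega(\omega+1)\qquad\text{and}\qquad l\left(2l-1+(n-3)\omega+m\right). \tag{4.4}$$
By (4.1), $l\ge2p-2$, with equality exactly when $\omega\notin\{0,-1\}$.

Suppose that $\omega\notin\{0,-1\}$ and $l\ne0$. Then $\omega=(3l-2)/4$. Also $\rho u$ vanishes at $t_0$: this is clear for $l>0$, and for $l<0$ equation (4.2) forces $\rho=0$. Comparing the double poles in (4.2) gives
$$(l-2)(n\omega-l)+4ml=0. \tag{4.5}$$

**Step 2: $P$ is a polynomial.** Suppose $p<0$.

If $\omega\notin\{0,-1\}$, then $l\le-4$ and $\omega/l>3/4$. By (4.5),
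$$4m=(2-l)(n\omega/l-1)>6(3n/4-1)>4(n-3),$$
which is impossible.

If $\omega\in\{0,-1\}$, then $p$ is even, $l<0$, and $uQ$ has order $2\omega-p\ge0$. So the right side of (4.2) is regular, and (4.4) gives $m=1-2l-(n-3)\omega$. For $\omega=-1$ this exceeds $n-3$. Hence $\omega=0$, and $m=1-p$ is odd and at least $3$. In particular $t_0=t_i$ for some $i$.

At this point $w$, $u^2/P$ and $PQ$ are regular, and $2q+X$ has residue $2l+m=1$. Since $r\ge3$, some $j\ne i$ has $(w+x_j)(t_i)\ne0$. By (4.3), $\Lambda_j$ has a pole of order exactly $1-p$ at $t_i$. This contradicts (P1).

**Step 3: $P$ can be made constant.** Let $t_*$ be real and different from $t(s_0)$ and from all $t_i$. The basis $(\psi-t_*\phi,\,-\phi)$ is another admissible choice, for which
$$\tilde t=-\frac1{t-t_*},\qquad \tilde P=\frac P{(t-t_*)^2}.$$
By Step 2, $\tilde P$ is finite at $\tilde t=0$. Hence $\deg P\le2$.

The nonconstant rational function $u$ has a zero on the Riemann sphere. After a change of the above kind, we may assume that this zero is a finite point $t_0$. There $l\ge1$, and $l\geq 2p-2$ gives $\omega\ge(3l-2)/4>0$. So $l=2p-2$, which forces $p=l=2$. Then (4.5) gives $m=0$.

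Thus $P=c(t-t_0)^2$, where $t_0$ is real and different from $t(s_0)$ and from all $t_i$. The change with $t_*=t_0$ makes $P$ constant.

**Step 4: the contradiction.** Now $q=w$. For $\Omega=1/u$ we have $w=-\dot\Omega/\Omega$ and $Q=\ddot\Omega/\Omega$. By (4.1), $\ddot\Omega=\kappa/P^2$, so $\Omega$ is a polynomial of degree two. Equations (4.2) and (4.3) reduce to
$$nw^2+Xw=(n+1-\rho u/\kappa)Q,$$
$$\Lambda_j/P=(n-1)Q+\left((n-1)w+X\right)x_j-x_j^2.$$
By the first equation, $X$ has poles only at zeros of $\Omega\dot\Omega$. So $r=3$. After renumbering, $t_1$ and $t_2$ are the roots of $\Omega$, and $t_3$ is their midpoint.

Hence $w=-x_1-x_2$, $Q=2x_1x_2$ and $x_3(t_1)=2x_2(t_1)$. By the second equation, $\Lambda_2$ and $\Lambda_3$ have simple poles at $t_1$, with residues
$$(m_1+n-1)Px_2(t_1)\qquad\text{and}\qquad 2m_1Px_2(t_1).$$
These are nonzero and have the same sign, contradicting (P2). ∎

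## 5. The case $\kappa\ne0$ with two principal curvatures

**Proposition 8.** If $\kappa\ne0$, then $r\ne2$.

*Proof.* Suppose $r=2$. Interpolation no longer gives rationality, so we derive an overdetermined algebraic system instead.

**Step 1: the system.** Put
$$a=a_1,\quad b=a_2,\quad \delta=a-b,\quad \sigma=a+b,\quad L=H-\sigma.$$
Both $a$ and $b$ satisfy the Riccati equation in (2.3), and
$$z'=-vz,\qquad v'=-v^2-Hv-\rho+nz,\qquad \delta'=(v-\sigma)\delta. \tag{5.1}$$
None of $z,v,\delta$ vanishes, and $z\delta h_1h_2$ is constant.

In this section we use the parameter $t=h_1/h_2$ and the derivation $D=t\,\frac d{dt}=\delta^{-1}\frac d{ds}$. By (2.6), $\lambda_i=z\delta J_i(t)$, where
$$J_1=k_1t^{-1}+m_2(\alpha t^3-2\beta t^{-3}),\qquad J_2=k_2t+m_1(\beta t^{-3}-2\alpha t^3).$$
Here $k_1,k_2$ are constants, and $\alpha,\beta$ equal $T^1_{22},T^2_{11}$ up to a nonzero constant factor. Put
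$$F=J_1-J_2,\qquad G=4(\alpha t^3+\beta t^{-3}),\qquad \theta=\delta G.$$
Then $DF+J_1+J_2=(n-1)G$ and $D^2G=9G$.

By (2.5), $\lambda_i=\rho-2z+ab+a_i(2v+L)$. Therefore
$$2v+L=zF,\qquad \rho-2z+ab=z(\delta J_1-aF). \tag{5.2}$$
The differential equations give
$$(2v+L)'+v(2v+L)=-2v\sigma-2\rho+(n+3)z-(m_1-1)a^2-(m_2-1)b^2.$$
The right side equals $(n-1)(z+ab)-\lambda_1-\lambda_2$. By (5.2), the left side equals $z\delta\,DF$. Hence
$$ab=z(\theta-1). \tag{5.3}$$

Differentiating $\theta=1+ab/z$ gives $\theta'=3v(\theta-1)-\sigma\theta$. Differentiating $\theta=\delta G$ gives $\theta'=(v-\sigma)\theta+\delta^2DG$. Thus
$$v(2\theta-3)=\delta^2DG. \tag{5.4}$$
One more differentiation, using (5.1) and $D^2G=9G$, yields
$$3v(v-\sigma)+(nz-\rho-vL)(2\theta-3)=9\delta^2\theta. \tag{5.5}$$

If $G=0$, then (5.4) gives $v=0$, which is false. After interchanging $V_1$ and $V_2$ if necessary, we may therefore assume $\alpha\ne0$.

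Let $\bar a,\bar b,\bar v,\bar\sigma,\bar L,\bar H$ denote $a,b,v,\sigma,L,H$ multiplied by $G$, and let $\bar z=G^2z$. Thus
$$\bar b=\bar a-\theta,\qquad \bar\sigma=2\bar a-\theta,\qquad \bar L=(n-3)\bar a-(m_2-1)\theta.$$
Define rational functions $\bar F=F/G$, $\varepsilon=J_1/G-1$ and $e=DG/G$. Equations (5.2)–(5.5) become a polynomial system over $\mathbb C(t)$ in the unknowns $\bar a,\theta,\bar v,\bar z$:

$$2\bar v+\bar L=\bar F\bar z, \tag{S1}$$
$$\rho G^2=\bar z(3-\bar F\bar a+\varepsilon\theta), \tag{S2}$$
$$\bar a(\bar a-\theta)=\bar z(\theta-1), \tag{S3}$$
$$\bar v(2\theta-3)=e\theta^2, \tag{S4}$$
$$3\bar v(\bar v-\bar\sigma)+(n\bar z-\rho G^2-\bar v\bar L)(2\theta-3)=9\theta^3. \tag{S5}$$

Let $\mathbb K$ be the algebraically closed field of complex Puiseux series in $1/t$. Our system has a solution in an extension of $\mathbb C(t)$, namely the field of meromorphic germs at $s_0$. By the Nullstellensatz it has a solution in $\mathbb K$.

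For an element of $\mathbb K$, let $\deg$ denote the highest exponent of $t$. *Bounded* means degree at most $0$, and $o(1)$ means negative degree. The limit of a bounded element is its constant term. In this sense
$$e\to3,\qquad \bar F\to F_0=\frac{2m_1+m_2}4,\qquad \varepsilon\to\varepsilon_0=\frac{m_2-4}4.$$
Note that $F_0>0$, $F_0>\varepsilon_0$ and $n-3=2(F_0+\varepsilon_0)$.

**Step 2: in every solution in $\mathbb K$, $\theta$ is bounded.** Suppose not. By (S4), $\bar v/\theta\to3/2$. If $\bar a/\theta$ were unbounded, then $\bar z/\bar a$ would be unbounded by (S3) and bounded by (S1). So $\bar a/\theta\to c$ for some $c\in\mathbb C$, and $\bar z/\theta\to c(c-1)$.

Dividing (S1) by $\theta$ gives $3+\lim\bar L/\theta=F_0c(c-1)$, that is,
$$2\varepsilon_0(c-2)=F_0c(c-3). \tag{5.6}$$
By (S2), $\rho G^2/\theta^2\to c(c-1)(\varepsilon_0-cF_0)$. By (S5), the same limit equals $-\frac32(3+\lim\bar L/\theta)$. Hence
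$$c(c-1)\left(\varepsilon_0-(c-\tfrac32)F_0\right)=0.$$
If $c=1$, then (5.6) gives $\varepsilon_0=F_0$, which is false. If the last factor vanishes, then $c$ is real and (5.6) gives $c^2-4c+6=0$, which is impossible. So $c=0$. Then $\varepsilon_0=0$, $m_2=4$, and
$$\bar L=2F_0\bar a-3\theta,\qquad \bar z=-\bar a\,(1+o(1)).$$

Put $\eta=(e-3)\theta$, and write $\approx$ for equality up to terms $o(1)+\bar a\cdot o(1)$. By (S4), $2\bar v=3\theta+\eta+\frac92+o(1)$. So (S1) gives
$$\eta+\tfrac92+3F_0\bar a\approx0.$$
Next divide (S5) by $\bar v(2\theta-3)=e\theta^2$. By (S2), $(n\bar z-\rho G^2)/\bar v\approx0$, and we obtain
$$\eta+\tfrac{15}4-2F_0\bar a\approx0.$$
Consequently $F_0\bar a\to-3/20$ and $\eta\to-81/20$, and $\bar z$ has a nonzero limit.

Since $m_2=4$, we have the exact identities
$$e-3=-\frac{24\beta}{t^3G},\qquad \varepsilon\theta=\frac{k_1\theta}{tG}+\frac\eta2.$$
The first shows that $\beta\ne0$ and $\deg\theta=6$. By the second, the right side of (S2) has degree at most $2$. Since $\deg G^2=6$, we get $\rho=0$.

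Then $3-\bar F\bar a+\varepsilon\theta=0$, which forces $k_1=0$. Taking the limit gives $3+\frac3{20}-\frac{81}{40}=0$, which is false.

**Step 3: every solution in $\mathbb K$ is bounded, and $\rho=0$.** Suppose that $\bar z$ is unbounded. Then (S3) gives $\bar a/\bar z\to0$, (S1) gives $\bar v/\bar z\to F_0/2$, and (S2) gives $\rho G^2/\bar z^2\to0$. Dividing (S5) by $\bar z^2$ yields $F_0=0$, which is false.

So $\bar z$ is bounded. Then $\bar a$, $\bar v$ and $\rho G^2$ are bounded by (S3), (S1) and (S2), respectively. Since a solution in $\mathbb K$ exists, $\rho=0$.

**Step 4: the contradiction.** Return to the original solution in meromorphic germs. As $\rho=0$ and $\bar z\neq0$, (S2) gives
$$\bar F\bar a=3+\varepsilon\theta. \tag{5.7}$$
Eliminating $\bar v$ and $\bar z$ from (S1), (S3) and (S4) gives
$$2e\theta^2(\theta-1)+(2\theta-3)\left[(\theta-1)\bar L-\bar F\bar a(\bar a-\theta)\right]=0.$$
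After substituting (5.7), this is a polynomial equation for $\theta$ over $\mathbb C(t)$. The polynomial is nonzero, since its value at $3/2$ is $9e/4$. So $\theta,\bar a,\bar v,\bar z$ are algebraic over $\mathbb C(t)$.

Embed the field they generate in $\mathbb K$, over $\mathbb C(t)$. The embedding commutes with $D$, because derivations extend uniquely to algebraic extensions in characteristic zero. By Step 3 all the variables have limits, which we denote by $\theta_0,a_0,b_0,v_0,z_0$.

By (5.1),
$$\frac{D\theta}\theta=\frac{\bar v-\bar\sigma}\theta+e,\qquad \frac{D\bar z}{\bar z}=2e-\frac{\bar v}\theta,\qquad \frac{D\bar v}{\bar v}=e-\frac{\bar v+\bar H-n\bar z/\bar v}\theta. \tag{5.8}$$
For every nonzero $\zeta\in\mathbb K$ we have $D\zeta/\zeta\to\deg\zeta$.

If $\theta_0=0$, then $v_0=0$ by (S4), and $a_0=0$ by the first equation of (5.8). This contradicts (5.7). So $\theta_0\neq0$, and $v_0\ne0$ by (S4).

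The first equation of (5.8) now gives $a_0=v_0/2+2\theta_0$ and $b_0=v_0/2+\theta_0$. The second gives $v_0/\theta_0=6-\deg\bar z\ge6$. Thus $a_0b_0\ne0$, so $z_0\ne0$ by (S3), and hence $v_0=6\theta_0$. From (S4) and (S3),
$$(\theta_0,v_0,a_0,b_0,z_0)=(2,12,10,8,80).$$
The last equation of (5.8) gives
$$12+10m_1+8m_2-\tfrac{20}3(m_1+m_2+1)=6,$$
that is, $10m_1+4m_2=2$. This is impossible. ∎

## 6. Proofs of the main results

### Proof of Theorem 1

If $r=1$, then $g=ds^2+h^2g_1$ and $\mathrm{Ric}(g_1)=h^2\lambda_1g_1$. So $\mu=h^2\lambda_1$ is constant, and (2.3)–(2.5) give (1.1) and (1.2). This is type (A).

Suppose $r\ge2$. Propositions 7 and 8 give $\kappa=0$. By Proposition 6, $r=2$, and we may take $h_1=t$ and $h_2=1$, where $t'=u$. By (2.5), $\lambda_2=\rho$. So (2.6) gives, at every point of $\Sigma$,
$$m_2\rho=K_2+\tfrac14T^2_{11}t^{-4}-\tfrac12T^1_{22}t^2.$$
Hence $T^2_{11}=T^1_{22}=0$, which means that $V_1$ and $V_2$ are integrable. Their leaves are minimal by Lemma 5.

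Now (2.6) gives $\lambda_1=\mu/t^2$ with $\mu$ constant. By (2.5), this is (1.1) for $h=|t|$. The identity $\mathrm{Ric}(\tau g_1+g_2)=\mu g_1+\rho g_2$ holds for $\tau=t^2$ in an interval. Its left side is rational in $\tau$, so it holds for all $\tau>0$. This is type (B).

For the converse, regard (A) as having $V_2=0$. By minimality and the Codazzi equation, $\mathrm{Ric}(\partial_s,T\Sigma)=0$. The Gauss equation and (1.1) give
$$S|_{V_1}=h''/h,\qquad S|_{V_2}=0,\qquad S\partial_s=-(\rho+d\,h''/h)\,\partial_s. \tag{6.1}$$
Thus $R=(n-1)\rho$, and (2.2) holds. In type (A), equation (E) is exactly (1.2). In type (B) it follows from $u=ch'$ and the derivative of (1.1), which is
$$hh'''+d\,h'h''+\rho hh'=0. \tag{6.2}$$
So (E) and (RC) hold.

Finally, for $Y,Z$ tangent to $\Sigma$, (2.1) and the Codazzi equation give
$$u\,C(Y,Z)=u'\,\frac{h'}h\left[(\nabla_Y\Pi)Z-(\nabla_Z\Pi)Y\right],$$
where $\Pi$ is the projection onto $V_1$ and $\nabla$ is the connection of $g_s$. In type (A) this vanishes.

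In type (B), it follows that $C=0$ exactly when $\langle(\nabla_Y\Pi)Z,Z'\rangle$ is totally symmetric. This form vanishes whenever $Z$ and $Z'$ lie in the same $V_i$. Among three vectors taken from $V_1\cup V_2$, two lie in the same bundle. So total symmetry is equivalent to $\nabla\Pi=0$, that is, to triviality of the pair. ∎

### The equations of a pair

Given a pair, choose local coordinates $(x^i,y^a)$ with $V_1=\operatorname{span}\partial_i$ and $V_2=\operatorname{span}\partial_a$. Minimality says that $\det g_1$ is independent of $y$ and $\det g_2$ is independent of $x$. Changing $x$ and $y$ separately, we can make both determinants equal to $1$.

In such coordinates $\mathrm{Ric}_{AB}=\partial_C\Gamma^C_{AB}-\Gamma^C_{AD}\Gamma^D_{BC}$. For the metric $\tau g_1+g_2$ this gives
$$\mathrm{Ric}_{ij}=\mathrm{Ric}^{(1)}_{ij}-\tfrac14\operatorname{tr}\left(g_2^{-1}\partial_ig_2\,g_2^{-1}\partial_jg_2\right)-\tfrac\tau2\left(\Delta^{(2)}g_1-g_2^{ab}\,\partial_ag_1\,g_1^{-1}\partial_bg_1\right)_{ij}.$$
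The superscripts refer to the intrinsic geometry of the leaves. The formula for $\mathrm{Ric}_{ab}$ is symmetric to this one, with $1/\tau$ in place of $\tau$.

Give the space of positive definite matrices $U$ its nonpositively curved symmetric metric $\mathfrak m=\frac14\operatorname{tr}(U^{-1}dU)^2$. The last bracket above is the tension field of the map $y\mapsto g_1(x,y)$. Since the Ricci tensor is independent of $\tau$, we conclude:

**(H)** On each leaf of $V_1$, the locally defined map $\Phi=g_2(\cdot,y)$ is harmonic, and $\mathrm{Ric}^{(1)}=\mu g_1+\Phi^*\mathfrak m$. The same holds with the indices interchanged and with $\rho$ in place of $\mu$.

### Proof of Theorem 2

Case (1) follows from Theorem 1 and the density of $M^*$.

For case (2), let $p\in M^*$ be a point of type (B). Let $\Sigma$ be the component of $M^*\cap\{u=u(p)\}$ containing $p$. Since $|\nabla u|$ is constant on $\Sigma$, it is closed in $M$, and hence complete. Its principal curvatures are constant. Normalizing $h=1$ on $\Sigma$, the induced metric is a $(\mu,\rho)$-pair on all of $\Sigma$.

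*We first show that $\mu\ge0$.* Suppose $\mu<0$, and orient $s$ so that $h'<0$ at $p$. The function $P=h'^2$ of $t=h$ satisfies the linear equation
$$t\dot P+(d-1)P+\rho t^2=\mu. \tag{6.3}$$
Since $\rho\ge0$, (1.1) gives $2hh''\le\mu<0$. So the solution $h$ continues, with $h'<0$ and $h''<0$, until it reaches $0$ at a finite value of $s$.

Along the normal geodesic from $p$, the system (2.3) holds as long as the geodesic stays in $M^*$. By uniqueness, $u=ch'$ and $u'=ch''$ there. These do not vanish, so the geodesic stays in $M^*$ as long as $h>0$. But then $|u'|\ge|c\mu|/(2h)\to\infty$ in finite time, contradicting completeness.

*We now show that the pair is trivial.* Each leaf of $V_1$ is complete, and by (H) it has nonnegative Ricci curvature. The energy density $\mathcal E=|d\Phi|^2$ equals the scalar curvature of the leaf minus $\mu d$, so it is globally defined on the leaf. The Eells–Sampson Bochner formula [ES] for a harmonic map into a nonpositively curved target gives
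$$\tfrac12\Delta\mathcal E\ge\langle\mathrm{Ric}^{(1)},\Phi^*\mathfrak m\rangle\ge\mathcal E^2/d.$$
For $\chi=(1+\mathcal E)^{-1/2}$ this implies
$$\chi\Delta\chi\le3|\nabla\chi|^2-\frac{\mathcal E^2}{d\,(1+\mathcal E)^2}.$$
The Omori–Yau principle [Y] provides a sequence of points along which $\chi\to\inf\chi$, $|\nabla\chi|\to0$ and $\liminf\Delta\chi\ge0$. Hence $\sup\mathcal E=0$, and $g_2$ is independent of $x$.

The same argument on the leaves of $V_2$, using $\rho\ge0$, shows that $g_1$ is independent of $y$. So the pair is trivial. Thus $C=0$ on $M^*$, and hence on $M$.

*Examples.* Let $n\ge4$. Choose $c_1,\dots,c_{n-2}$ with $\sum c_j=0$ and $\sum c_j^2=n-1$, and put $\gamma=\sum e^{2c_jx}dy_j^2$. For constants $\tau,\tau'>0$, the metric $\tau\,dx^2+\tau'\gamma$ has Ricci tensor $-(n-1)dx^2$. The $x$-lines and the level sets of $x$ are minimal, and the splitting is not parallel.

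So $(\gamma,dx^2)$ is a nontrivial $(0,1-n)$-pair, and $h=e^s$ solves (1.1). This gives
$$g=ds^2+dx^2+\sum_je^{2s+2c_jx}dy_j^2,\qquad u=e^s.$$
The metric is homogeneous, hence complete, and $R=-(n-1)^2$.

Likewise $(dx^2,\gamma)$ is a nontrivial $(1-n,0)$-pair, which gives local examples with $R=0$. By Theorem 1, all these examples satisfy (RC) and have $C\ne0$. ∎

### Proof of Theorem 3

It suffices to find the nontrivial pairs in dimension three. One of the bundles is a geodesic line field with integrable orthogonal complement. So locally $g_1+g_2=dx^2+\gamma_x$, and $B=\frac12\gamma^{-1}\partial_x\gamma$ is trace-free.

By (H), $|B|^2$ is constant and $\partial_xB=0$. The vanishing of the mixed Ricci curvature gives $\operatorname{div}_\gamma B=0$.

If $B=0$, the pair is trivial. Otherwise $B$ has constant eigenvalues $\pm b\ne0$. Then $\operatorname{div}B=0$ says that both eigenline fields are geodesic for $\gamma_0$, and so they are parallel. Hence
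$$\gamma_x=e^{2bx}dy_1^2+e^{-2bx}dy_2^2,$$
and a homothety makes $b=1$.

According to which bundle is $V_1$, the triple $(d,\mu,\rho)$ is $(2,0,-2)$ or $(1,-2,0)$. Solving (6.3) gives the two stated families. ∎

### Proof of Corollary 4

Pass to the universal cover. By Theorem 2 the curvature is harmonic, so $g$ is analytic in harmonic coordinates [DG]. Then $u$ is analytic too, because $\Delta u=n\kappa-\rho u$.

On a neighbourhood of type (A), put $\xi=h\partial_s$ and $\varphi=h'$. These satisfy
$$\nabla\xi=\varphi I,\qquad d\varphi=-\tfrac1{n-1}\mathrm{Ric}(\xi,\cdot).$$
So $(\xi,\varphi)$ is a local parallel section of an analytic connection on $TM\oplus\mathbb R$. It extends globally, since $M$ is simply connected.

Let $\mathring{\mathrm{Ric}}$ be the trace-free Ricci tensor. By (6.1) and (6.2), $|\mathring{\mathrm{Ric}}|^2|\xi|^{2n}$ is constant on the original neighbourhood. Also $du\wedge\xi^\flat=0$ there. By analyticity, both statements hold on $M$.

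If $\xi$ has a zero, the constant is $0$, and $g$ is Einstein. Near a zero of a nontrivial field with $\nabla\xi=\varphi I$, the metric is rotationally symmetric [T], and so conformally flat. Thus $g$ has constant curvature there, and by analyticity everywhere.

If $\xi$ has no zero, then $\xi^\flat/|\xi|$ is closed and equals $ds$ for a global function $s$. The complete flow of $\xi/|\xi|$ identifies $M$ with $\mathbb R\times N$, where $N=s^{-1}(0)$ is connected and complete. The functions $h=|\xi|$ and $u$ depend only on $s$, and $\nabla\xi=\varphi I$ gives $g=ds^2+h^2g_N$. The Einstein condition on $g_N$ and equations (1.1) and (1.2) extend by analyticity. ∎
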